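# The leading constant in conflict-free coloring of graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A vertex coloring is *conflict-free* if every closed neighborhood $N[v]$ contains some color exactly once. Let $\chi_{CF}(G)$ be the least number of colors in such a coloring, and let $\chi_{CF}(n)$ be its maximum over $n$-vertex graphs. Using open neighborhoods $N(v)$ instead defines $\chi_{ON}(G)$. Throughout, "$K_{1,k}$-free" refers to induced subgraphs, and $f\ll g$ means $f=o(g)$.

### Previous results

Pach and Tardos [PT] proved $\chi_{CF}(n)=O(\ln^2 n)$. They obtained the same order for $\chi_{ON}$ when the minimum degree is at least logarithmic. Glebov, Szabó and Tardos [GST] proved $\chi_{CF}(n)\ge 10^{-5}\ln^2n$ for large $n$, which gives their main theorem, $\chi_{CF}(n)=\Theta(\ln^2 n)$.

Later work refined the order of magnitude in terms of the maximum degree $\Delta$ and other parameters.

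- Bhyravarapu, Kalyanasundaram and Mathew [BKM] proved $\chi_{CF}(G)=O(\ln^2\Delta)$.
- Dębski and Przybyło [DP] proved $\chi_{CF}(G)=O(\ln\Delta)$ when the minimum degree is $\Omega(\Delta)$. They asked how far this hypothesis can be weakened.
- Bhyravarapu, Gupta, Kalyanasundaram and Mathew [BGKM] proved the bounds $O(\ln k\ln n)$ and $O(k\ln\Delta)$ for $K_{1,k}$-free graphs; see [GM] for a list version of the latter. They asked whether $O(\ln k\ln\Delta)$ holds. For minimum degree $\Omega(\Delta/\ln^\epsilon\Delta)$ they proved $O(\ln^{1+\epsilon}\Delta)$, and asked whether this is tight.

These papers do not optimize constants. For instance, the proof in [BGKM] gives about $72\ln^2n$ for general graphs. To my knowledge, no leading constant has been determined for any of these extremal problems.

### New results

Put
$$H(x)=-\ln(1-xe^{-x}),\qquad I=\int_0^\infty H(x)\,\frac{dx}{x}=\sum_{j\ge1}\frac{(j-1)!}{j^{j+1}}=1.15769\ldots$$

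**Theorem 1.** As $n\to\infty$,
$$\Big(\frac{8}{47I}-o(1)\Big)\ln^2n\ \le\ \chi_{CF}(n)\ \le\ \Big(\frac1{4I}+o(1)\Big)\ln^2n .$$
In particular, $0.147\ln^2n\le\chi_{CF}(n)\le0.216\ln^2n$ for large $n$.

This determines $\chi_{CF}(n)$ within a factor of $47/32+o(1)$. I do not close this gap, nor prove that $\chi_{CF}(n)/\ln^2n$ converges. For the following four versions of the problem, the method gives exact asymptotics.

**Theorem 2.**

**(a)** Let $\ln n\ll d\le n^{1-\eta}$, with $\eta>0$ fixed. The maximum of $\chi_{ON}$ over $n$-vertex graphs of minimum degree at least $d$ is
$$(1+o(1))\,\frac{\ln^2n-\ln^2d}{2I}.$$

**(b)** Let $\ln\ln n\ll\ln k\ll\ln n$. The maximum of $\chi_{CF}$ over $n$-vertex graphs of independence number at most $k$ is
$$(1+o(1))\,\frac{\ln k\,\ln n}{2I}.$$

**(c)** For all $k,\Delta\ge2$, every $K_{1,k}$-free graph of maximum degree at most $\Delta$ has $\chi_{CF}=O(\ln k\ln\Delta)$. If $\ln\ln\Delta\ll\ln k\ll\ln\Delta$, the maximum of $\chi_{CF}$ over these graphs is
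$$(1+o(1))\,\frac{\ln k\,\ln\Delta}{I}.$$

**(d)** Let $1\ll\ln k\ll\ln\Delta$. The maximum of $\chi_{CF}$ over graphs with all degrees in $[\Delta/k,\Delta]$ is
$$(1+o(1))\,\frac{\ln k\,\ln\Delta}{I}.$$

Part (c) answers the first question of [BGKM] above affirmatively. Part (d) answers the second negatively: for $\epsilon>0$ the true order is $\ln\Delta\ln\ln\Delta$. Part (d) also shows that the minimum-degree hypothesis of [DP] cannot be weakened.

### Methods and credit

Sampling at geometrically decreasing rates goes back to radio broadcasting [BGI]. Repeatedly serving a fraction of the vertices is the scheme of [PT]. Our upper bound adds two ingredients: a weighting that uses the symmetry of adjacency to halve the logarithmic range of rates, and a way to sample many colors at once while serving every colored vertex.

The lower bounds combine layered random graphs [ABLP, GST] with the "spoilers" that [GST] use for $G(n,p)$. The layer structures for Theorem 1 and Theorem 2(c) are new.

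We use two standard tools [AS].

- *Chernoff's bound.* A sum of independent indicators with mean $\mu$ differs from $\mu$ by more than $\mu/2$ with probability at most $2e^{-\mu/12}$.
- *The local lemma.* Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none occurs.

## 2. Preliminaries

The function $H$ increases on $[0,1]$ and decreases on $[1,\infty)$. It satisfies $H<1/2$ and $H(x)\le2xe^{-x}$. Since $H'(x)=(1-x)/(e^x-x)$, it is $1$-Lipschitz.

**Lemma 3.** If $h>0$ and $x_0,\dots,x_m\ge0$ satisfy $x_{j+1}\le e^{-h}x_j$, then $\sum_jH(x_j)\le I/h+1$.

*Proof.* Discard zero terms and put $z_j=\ln x_j$. At most two of the $z_j$ lie in $(-h,h)$, and they contribute at most $1$. For each other $z_j$, take the interval of length $h$ that starts at $z_j$ and extends towards $0$. These intervals have disjoint interiors, and $H(e^z)\ge H(x_j)$ on the $j$th one. Finally, $\int_{\mathbb R}H(e^z)\,dz=I$. ∎

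In all upper bounds we fix $J\in(1,I)$, and let $J\to I$ at the end. Implied constants there may depend on $J$. Choose $K>1$ with $\int_{1/K}^KH(x)\,dx/x>J$. For $\rho,D,M\ge1$, define the *geometric rates*
$$\lambda_i=\frac KD\,e^{-i/\rho}\qquad(i\in\mathbb Z,\ 0\le i\le\rho\ln(K^2M)).\tag{1}$$
Their sum $\Lambda$ is at most $2\rho K/D$. Put
$$\gamma=\gamma(\rho)=\tfrac14e^{-J\rho}.$$

Let $D\le s\le DM$ and $x_i=s\lambda_i$. The $x_i$ include every term in $[1/K,K]$ of a two-sided geometric progression with ratio $e^{-1/\rho}$. Riemann sums for $\int_{-\ln K}^{\ln K}H(e^z)\,dz$ converge uniformly in the offset of the grid. Hence there is $\rho_0=\rho_0(J)\ge1$ such that, whenever $\rho\ge\rho_0$,
$$\prod_{i:\,x_i\le K}(1-x_ie^{-x_i})\le\gamma,\qquad\sum_{i:\,x_i\le K}x_i\le2\rho K.\tag{2}$$

**Lemma 4.** Let $\rho\ge\rho_0$, $D\ge4\rho K$ and $D\le s\le DM$. Independently give each of $s$ elements color $i$ with probability $\lambda_i$, leaving it uncolored with probability $1-\Lambda$. The probability that no color occurs exactly once is at most $3\gamma$.

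*Proof.* Take independent Poisson variables $Z_i$ with means $s\lambda_i$, and $Z_*$ with mean $\mu=s(1-\Lambda)\ge s/2\geq 2$. The color counts are distributed as $(Z_i)$ conditioned on $Z_*+\sum Z_i=s$.

By Stirling's bounds, this condition has probability at least $1/(e\sqrt s)$, and $\max_j\Pr(Z_*=j)\le1/\sqrt{\pi\mu}$. Conditioning therefore multiplies the probability of any event determined by $(Z_i)$ by at most $e\sqrt{2/\pi}<3$. Now apply (2). ∎

## 3. The upper bound in Theorem 1

For $q:V(G)\to[0,\infty)$, write $q[v]=\sum_{u\in N[v]}q(u)$.

**Lemma 5.** Let $G$ have $N$ vertices and independence number at most $\alpha$, and let $0<\gamma<1$. There is a weighting $q$ such that all but at most $\gamma N$ vertices satisfy
$$1\le q[v]\le(2/\gamma)^{3/2}\sqrt\alpha .$$

*Proof.* Start with $q(u)=1/|N[u]|$. Then $\sum_vq[v]=N$, so at most $\gamma N/2$ vertices have $q[v]>2/\gamma$.

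Let $\delta=\sqrt{\gamma/(2\alpha)}$ and $Z=\{v:q[v]<\delta\}$. For $v\in Z$ we have $|N[v]|/N\le q[v]<\delta$, so $q(v)>1/(\delta N)$. Consequently, for every $v\in Z$,
$$\frac{|N[v]\cap Z|}{\delta N}\le q[v]<\delta .$$
A maximal independent subset of $Z$ dominates $Z$. Thus $|Z|\le\alpha\delta^2N=\gamma N/2$. The weighting $q/\delta$ has the required property. ∎

In a partial coloring, call $v$ *served* if some color occurs exactly once in $N[v]$. Call the partial coloring *safe* if every colored vertex is served.

**Lemma 6.** There are constants $\gamma\in(0,1)$ and $C,\tau_1,\tau_2>0$, depending only on $J$, with the following property. Let $M\ge1$, and suppose an $N$-vertex graph has a weighting with $1\le q[v]\le M$ for all but at most $\gamma N$ vertices. Then, for some $\tau\in\{\tau_1,\tau_2\}$, there is a safe partial coloring with at most $\tau(\ln M+C)/J$ colors that leaves at most $e^{-\tau}N$ vertices unserved.

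*Proof.* Let $W=\{v:1\le q[v]\le M\}$. Decrease the weights one at a time, each as far as possible subject to $q\ge0$ and $q[v]\ge1$ for all $v\in W$. Afterwards, every $u$ with $q(u)>0$ has a *partner* $\pi(u)\in N[u]$ with $q[\pi(u)]=1$.

*A safe random coloring.* Take any finite list of rates $\lambda_i$ with sum $\Lambda$. Independently for each $u$ and $i$, place on $u$ a Poisson number of tokens of color $i$, with mean $\lambda_iq(u)$. Call a token on $u$ *good* if it is the only token, of any color, in $N[\pi(u)]$.

If $u$ carries a good token, give $u$ that token's color. If also $\pi(u)\ne u$, give $\pi(u)$ an extra color $*$. This is well defined, because $u$ carries just one token and a vertex receiving $*$ carries none.

The coloring is safe. Indeed, let $u$ carry a good token. Then $\pi(u)$ is served by the color of $u$. If $\pi(u)\ne u$, then $u$ is served by $*$. To see this, note that a vertex of color $*$ in $N[u]$ equals $\pi(u')$ for some $u'$ carrying a good token, and $u\in N[\pi(u')]$ forces $u'=u$.

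Since $q[\pi(u)]=1$, the expected number of tokens of color $i$ on $u$ that are not good is
$$\lambda_iq(u)(1-e^{-\Lambda})\le\Lambda\lambda_iq(u).$$
The numbers of tokens of the different colors in $N[v]$ are independent Poisson variables with means $x_i=\lambda_iq[v]$. If one of these numbers is $1$ and that token is good, then $v$ is served. So for any set $F$ of indices,
$$\Pr(v\text{ is unserved})\le\prod_{i\in F}(1-x_ie^{-x_i})+\Lambda\sum_{i\in F}x_i.\tag{3}$$

*Choice of rates.* Put $\rho=\rho_0$, $\gamma=\gamma(\rho)$ and $D=4\rho^2K^2/\gamma\ge16$. Let $W'=\{v\in W:q[v]<D\}$.

Suppose first that $|W'|\le\gamma N$. Use the rates (1). By (2) and (3), each $v\in W\setminus W'$ is unserved with probability at most $\gamma+4\rho^2K^2/D=2\gamma$. Some outcome thus leaves at most $4\gamma N=e^{-J\rho}N$ vertices unserved. It uses at most $\rho\ln(K^2M)+2$ colors. Take $\tau_1=J\rho$.

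Suppose instead that $|W'|>\gamma N$. Use the single rate $1/D$. For $v\in W'$ we have $x=q[v]/D\in[1/D,1]$. By (3), $v$ is served with probability at least $x(e^{-x}-1/D)\ge1/(5D)$. With $\tau_2=\gamma/(5D)$, some outcome leaves at most $e^{-\tau_2}N$ vertices unserved, using at most two colors.

A sufficiently large $C$ covers both cases. ∎

**Proposition 7.** Let $G$ have $n\ge2$ vertices and independence number at most $\alpha\le n$. Then
$$\chi_{CF}(G)\le\frac{\ln\alpha}{2J}\Big(\ln n-\frac12\ln\alpha\Big)+O(\ln n).$$

*Proof.* Start with $u=\ln n$, and maintain an uncolored induced subgraph with at most $e^u$ vertices. Lemma 5 allows us to apply Lemma 6 to it with
$$\ln M\le\tfrac12\min(\ln\alpha,u)+O(1).$$
Use fresh colors, delete the served vertices, and replace $u$ by $u-\tau$. By safety, the remaining vertices are uncolored. Since each round has its own colors, deleted vertices remain served in $G$.

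The graph is empty at the latest when $u<0$. Then give all uncolored vertices one further color. The steps $\tau$ are bounded, so the number of colors is at most
$$\frac1{2J}\int_0^{\ln n}\min(\ln\alpha,u)\,du+O(\ln n),$$
which is the stated bound. ∎

Taking $\alpha=n$ proves the upper bound in Theorem 1. Taking $\alpha=k$ proves the upper bound in Theorem 2(b).

## 4. The lower bound in Theorem 1

Write $\ell=\ln n$ and $\theta=\ell^{-3}$, with $n$ large. As usual, a.a.s. means with probability tending to $1$.

### A general criterion

Partition an $n$-element set $V$ into nonempty *blocks*. Join distinct vertices of blocks $X$ and $Y$ independently with probability $p(X,Y)=p(Y,X)\le\theta$, where $X=Y$ is allowed. Assume each block $X$ has some nonzero $p(X,Y)$, and let $p_X$ be the least such value. For $S\subseteq V$, define
$$\lambda_X(S)=\sum_Yp(X,Y)\,|S\cap Y|,\qquad c_X=\ln(p_X|X|)-5\ln\ell .$$

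**Lemma 8.** Let $\mathcal X$ be a family of blocks and let $A>0$. Suppose that
$$\sum_{X\in\mathcal X}H(\lambda_X(S))\le A\qquad\text{for every }S\subseteq V.$$
Then a.a.s.
$$\chi_{ON}(G)\ge\min\Big(\ell^2,\ \frac1A\sum_{X\in\mathcal X}c_X\Big).$$
If $p(X,X)>0$ for all $X\in\mathcal X$, the same bound holds for $\chi_{CF}(G)$.

(We set $\chi_{ON}(G)=\infty$ if $G$ has an isolated vertex.)

*Proof.* Fix a block $X$ with $c_X\ge0$, so that $|X|\ge\ell^5/p_X$. Let $V_X$ be the union of the blocks $Y$ with $p(X,Y)>0$. Call a set $T$ *heavy* if $\lambda_X(T)\ge\ell$, and *light* otherwise.

A *test* for $X$ is a sequence of $\lfloor\ell^2\rfloor$ disjoint, possibly empty sets $T_i\subseteq V_X$ such that
$$\lambda_X(T_i)\le\ell+1\ \text{ for all }i,\qquad\sum_{i:\,T_i\text{ light}}H(\lambda_X(T_i))\le c_X .$$
A test contains at most $2\ell^3/p_X\le|X|/2$ vertices in total. The number of tests is therefore at most
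$$(1+n\ell^2)^{2\ell^3/p_X}\le\exp(4\ell^4/p_X).$$

A vertex $v\in X\setminus\bigcup T_i$ *spoils* the test if it has at least two neighbors in each heavy $T_i$, and does not have exactly one neighbor in any light $T_i$.

Put $\lambda=\lambda_X(T_i)$. The probability that $v$ has no neighbor in $T_i$ is at most $e^{-\lambda}$. The probability that it has exactly one is at most $\lambda e^{-\lambda+\theta}\le\lambda e^{-\lambda}+\theta$. So the requirement for $T_i$ holds with probability at least $1-2\theta$ if $T_i$ is heavy, and at least $(1-2\theta)e^{-H(\lambda)}$ if $T_i$ is light.

These events are independent for all pairs $(v,i)$, since they involve disjoint sets of potential edges. Each $v$ thus spoils the test with probability at least $\frac12e^{-c_X}$. The probability that there is no spoiler is at most
$$\exp\big(-|X|e^{-c_X}/4\big)=\exp\big(-\ell^5/(4p_X)\big).$$
By a union bound, a.a.s. every test for every such block has a spoiler. Assume this holds.

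Consider a coloring with classes $S_1,\dots,S_r$, where $r\le\ell^2$ and $rA\le\sum_{X\in\mathcal X}c_X$. By averaging, some $X\in\mathcal X$ satisfies $\sum_iH(\lambda_X(S_i))\le c_X$. In particular $c_X\ge0$.

Let $T_i=S_i\cap V_X$ if this set is light, and otherwise let $T_i$ be a minimal heavy subset of it. Padded with empty sets, this is a test. Let $v$ be a spoiler. All neighbors of $v$ lie in $V_X$, so no color occurs exactly once in $N(v)$.

If $p(X,X)>0$, then $v\in V_X$. Let $S_i$ be the class containing $v$. Since $v\notin T_i$, the set $T_i$ is heavy, so $v$ has at least two neighbors of its own color. Hence no color occurs exactly once in $N[v]$ either. ∎

In all constructions below, the *levels* $s,t$ range over integer multiples of $1/\ell$. Unless stated otherwise, vertices are divided among the blocks as equally as possible.

### The construction

Let $a=14\ell/47$ and $b=4\ell/47$. Take blocks $P_t,Q_t$ for $0\le t\le a$, and $R_t$ for $0\le t\le b$. There are $O(\ell^2)$ blocks. With $\beta=\ell^{-4}e^{-a}$, set
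$$
\begin{aligned}
p(P_s,P_t)=p(P_s,Q_t)=p(Q_s,Q_t)&=\theta e^{-s-t},\\
p(P_s,R_t)&=\theta\beta e^{-s-t/2},\\
p(R_s,R_t)&=\theta\beta^2e^{-s-t},\\
p(Q_s,R_t)&=0 .
\end{aligned}
$$

Given $S\subseteq V$, put
$$x=\theta\sum_s|S\cap P_s|e^{-s},\qquad y=\theta\sum_s|S\cap Q_s|e^{-s},$$
$$z=\theta\beta\sum_s|S\cap R_s|e^{-s/2},\qquad z'=\theta\beta\sum_s|S\cap R_s|e^{-s}\le z .$$
Then
$$\lambda_{Q_t}(S)=(x+y)e^{-t},\qquad\lambda_{P_t}(S)=(x+y+z)e^{-t},$$
$$\lambda_{R_t}(S)=\beta xe^{-t/2}+\beta z'e^{-t}.$$

Let $\Sigma_P,\Sigma_Q,\Sigma_R$ be the sums of $H(\lambda_X(S))$ over the three families. Lemma 3 gives
$$\Sigma_P,\Sigma_Q\le I\ell+1,\qquad\Sigma_R\le2I\ell+1 .$$
We claim that the total is at most $2I\ell+O(1)$. Let $T=\ell^2e^a$, so that $\beta T=\ell^{-2}$.

- If $x\ge T$, then all $\lambda_{P_t}(S)$ and $\lambda_{Q_t}(S)$ are at least $\ell^2$. Hence $\Sigma_P+\Sigma_Q=o(1)$.
- If $x<T\le z$, then likewise $\Sigma_P=o(1)$. Also $\lambda_{R_t}(S)$ differs from $\beta z'e^{-t}$ by at most $\ell^{-2}$. The Lipschitz property and Lemma 3 give $\Sigma_R\le I\ell+O(1)$.
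- If $x,z<T$, then $\lambda_{R_t}(S)\le2\ell^{-2}$ for all $t$. Hence $\Sigma_R=O(1)$.

This proves the claim, so Lemma 8 applies to the family of all blocks with $A=2I\ell+O(1)$.

Up to errors $O(\ln\ell)$, we have
$$c_{Q_t}=\ell-a-t,\qquad c_{P_t}=\ell-a-\tfrac b2-t,\qquad c_{R_t}=\ell-2a-b-t .$$
Summing over the levels gives
$$
\begin{aligned}
\sum_Xc_X&=\ell\Big((2a+b)\ell-3a^2-\tfrac52ab-\tfrac32b^2\Big)+O(\ell^2\ln\ell)\\
&=\frac{1504-588-140-24}{47^2}\,\ell^3+O(\ell^2\ln\ell)\\
&=\frac{16}{47}\,\ell^3+O(\ell^2\ln\ell).
\end{aligned}
$$
Every $p(X,X)$ is positive, so a.a.s.
$$\chi_{CF}(G)\ge\frac{8}{47I}\,\ell^2-O(\ell\ln\ell).$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### (a) Open neighborhoods

**Upper bound.** Here "served" refers to open neighborhoods. Fix a positive integer $m$; implied constants may depend on it. Since $d\gg\ell$, Chernoff's bound gives a partition $V_1,\dots,V_m$ of $V$ in which every vertex has at least $d/(2m)$ neighbors in each part. Put $\rho=\ell/(Jm)$ and $D_0=\lceil4\rho K\rceil$. For large $n$ we have $\rho\ge\rho_0$ and $D_0\le d/(2m)$.

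Run phases $j=m,m-1,\dots,1$. Phase $j$ starts with at most $n^{j/m}$ unserved vertices, and colors a set $W\subseteq V_j$ with fresh colors. Either of the following choices gives every unserved vertex between $D$ and $DM$ neighbors in $W$.

- Take $W=V_j$, $D=d/(2m)$ and $M=2mn/d$.
- For each unserved vertex choose $D_0$ neighbors in $V_j$, and let $W$ be the union of these sets. Take $D=D_0$ and $M=n^{j/m}$.

Use the choice with smaller $M$, and color $W$ as in Lemma 4. Each unserved vertex stays unserved with probability at most $\frac34n^{-1/m}$. Some outcome therefore leaves fewer than $n^{(j-1)/m}$ unserved vertices, and none remain after phase $1$.

Including one color for the uncolored vertices, the number of colors is at most
$$\frac{\ell}{Jm}\sum_{j=1}^m\min\Big(\ln\frac nd,\frac{j\ell}m\Big)+O(\ell)\le\frac1J\Big(\frac{\ell^2-\ln^2d}2+\frac{\ell^2}m\Big)+O(\ell).$$
Since $m$ is arbitrary and $d\le n^{1-\eta}$, the upper bound follows.

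**Lower bound.** Let $b=\ln(n/d)-4\ln\ell$. Put $\lceil n/2\rceil$ vertices in a block $Y$, and divide the rest evenly among blocks $X_t$, $0\le t\le b$. Set $p(Y,Y)=\theta$ and $p(X_t,Y)=\theta e^{-t}$, with all other probabilities zero. Every expected degree is at least $d\ell/3$, so a.a.s. the minimum degree is at least $d$.

We have $\lambda_{X_t}(S)=\theta|S\cap Y|e^{-t}$. By Lemma 3, Lemma 8 applies to $\{X_t\}$ with $A=I\ell+1$. Since $c_{X_t}=\ell-t-O(\ln\ell)$, a.a.s.
$$\chi_{ON}(G)\ge\frac{b\ell-b^2/2}{I}-O(\ell\ln\ell)=\frac{\ell^2-\ln^2d}{2I}-O(\ell\ln\ell).\qquad∎$$

### (b) Bounded independence number

The upper bound was proved in Section 3.

For the lower bound we use a product model as in [GST]. Let $1\le b\ll\ell$ and $\ell^{-6}\le\sigma\le\theta$. Take blocks $X_t$ for $0\le t\le b$, with
$$p(X_s,X_t)=\sigma e^{-s-t}.\tag{4}$$
There are at least $b\ell$ blocks, each with $c_X=(1-o(1))\ell$. Lemma 3 gives $A=I\ell+1$. By Lemma 8, a.a.s.
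$$\chi_{CF}(G)\ge(1-o(1))\,b\ell/I.\tag{5}$$

Choose $\sigma=\theta$ and $b=\frac12\ln k-3\ln\ell\sim\frac12\ln k$. Every edge probability is at least $\ell^3/k$. The expected number of independent $k$-sets is thus at most $\exp(k\ell-(k-1)\ell^3/2)=o(1)$. So (5) gives the required lower bound. ∎

### (c) $K_{1,k}$-free graphs

**Upper bound.** We may assume $k\le\Delta+1$. Take $\rho=\rho_0$, $\gamma=\gamma(\rho)$, $D=2\rho K/\gamma$ and $M=k$, so that $\Lambda\le\gamma$. Extend the random coloring of Lemma 4 by giving each uncolored element one of $\lceil D/\gamma\rceil$ spare colors, uniformly and independently. This uses $\rho\ln k+O(1)$ colors.

A set of size $1\le s<k$ now has no unique color with probability at most $e^{-J\rho}$. For $s\ge D$ this follows from Lemma 4. For $s<D$, a fixed element receives a spare color unique in the set with probability at least $1-2\gamma$.

Remove $g$ successive maximal independent sets from $G$, each maximal in the graph remaining at that time (and empty if that graph is empty). Color each set in the way just described, with its own palette. Give all remaining vertices one further color.

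Each removed vertex is served by its own color. Each remaining vertex has between $1$ and $k-1$ neighbors in each removed set, so it is unserved with probability at most $e^{-J\rho g}$. This event is mutually independent of all but fewer than $gk\Delta$ of the others.

The local lemma applies once $e\,gk\Delta\,e^{-J\rho g}\le1$. We can therefore take
$$g=\frac{\ln(k\Delta)+O(\ln\ln(k\Delta))}{J\rho}.$$
The number of colors is $g(\rho\ln k+O(1))+1$. This is always $O(\ln k\ln\Delta)$, and it is $(1+o(1))\ln k\ln\Delta/J$ in the stated range.

**Lower bound.** Take $n=\Delta$, and put
$$B=\big\lceil e^{\sqrt{\ln k\,\ln\ell}}\big\rceil,\qquad L=\ln B,\qquad m=\lfloor(\ln k)/L\rfloor-2 .$$
Thus $\ln\ell\ll L\ll\ln k$. Let $\mathcal T$ be the set of levels in
$$\bigcup_{i=0}^{m-1}[\,iL,\ (i+1)L-4\ln\ell\,],$$
and write $i(t)=\lfloor t/L\rfloor$. Then $|\mathcal T|\sim\ell\ln k$, and in particular $|\mathcal T|\le\ell^2$.

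Take blocks $X_{t,z}$ for $t\in\mathcal T$ and $z\in\{1,\dots,B\}^m$. There are at most $\ell^2k$ blocks. With $i=\max(i(s),i(t))$, set
$$p(X_{s,z'},X_{t,z})=\begin{cases}\theta B^ie^{-s-t}&\text{if }z,z'\text{ agree in their first }i\text{ coordinates},\\0&\text{otherwise}.\end{cases}$$
Since $e^{-L}\le B^ie^{-\max(s,t)}\le1$, all nonzero probabilities lie between $p_0=\theta B/k$ and $\theta$. Hence every block has $c_X=(1-o(1))\ell$. Also $p(X,X)>0$.

*The graph is a.a.s. $K_{1,k}$-free.* A *cell* consists of the vertices at one level $s$ with prescribed first $i(s)$ coordinates. Every pair in a cell is adjacent with probability at least $p_0$. For $j=\lceil3\ell/p_0\rceil+1$, the expected number of independent $j$-sets lying within some cell is at most
$$n^je^{-p_0j(j-1)/2}\le n^{-j/2}=o(1).$$
A neighborhood meets at most one cell at each level. So a.a.s. every independent subset of a neighborhood has size at most $\ell^2j=O(\ell^6k/B)=o(k)$.

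*Bounding $A$.* Fix $S\subseteq V$. We have $\lambda_{X_{t,z}}(S)=e^{-t}M_{i(t)}(z)$, where
$$M_i(z)=\theta\sum_{s,z'}|S\cap X_{s,z'}|\,e^{-s}B^{\max(i,i(s))}\,\mathbf 1\big[z_j=z'_j\text{ for all }j\le\max(i,i(s))\big].$$

Choose $z$ uniformly at random. The terms with $i(s)>i$ are the same in $M_i$ and $M_{i+1}$. Each other term of $M_i$ is the conditional expectation, given $z_1,\dots,z_i$, of the corresponding term of $M_{i+1}$. Conditional Markov's inequality, applied to the sum of these other terms, gives
$$\Pr(M_{i+1}>\ell^3M_i)\le\ell^{-3}.$$
Thus all but a fraction $\ell^{-2}$ of the words $z$ satisfy $M_{i+1}(z)\le\ell^3M_i(z)$ for every $i$.

Consecutive intervals of levels are separated by $4\ln\ell$. For such a word $z$, the value $\lambda_{X_{t,z}}(S)$ is therefore multiplied by at most $e^{-1/\ell}$ from each level to the next. Lemma 3 bounds $\sum_tH(\lambda_{X_{t,z}}(S))$ by $I\ell+1$. For each exceptional word, this sum is at most $\ell^2$.

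We may thus take $A=B^m(I\ell+2)$. Lemma 8 gives, a.a.s.,
$$\chi_{CF}(G)\ge(1-o(1))\frac{B^m|\mathcal T|\,\ell}{B^m(I\ell+2)}=(1-o(1))\frac{\ln k\,\ln\Delta}{I}.\qquad∎$$

### (d) Degrees between $\Delta/k$ and $\Delta$

**Upper bound.** Fix $\epsilon>0$, and put $\rho=(1+\epsilon)\ln\Delta/J$ and $D=40\rho K$. As in [DP], first sparsify the neighborhoods: put each vertex in a set $W$ independently with probability $2Dk/\Delta=o(1)$.

By Chernoff's bound, the condition
$$D\le|N[v]\cap W|\le5Dk$$
fails with probability at most $2e^{-D/6}\le\Delta^{-3}$. Each such event is mutually independent of all but at most $\Delta^2$ others. By the local lemma, we can fix $W$ so that the condition holds for every $v$.

Color $W$ as in Lemma 4 with $M=5k$. A vertex is unserved with probability at most $\Delta^{-1-\epsilon}$. This event is mutually independent of all but at most $5Dk(\Delta+1)=\Delta^{1+o(1)}$ others. The local lemma gives a coloring that serves every vertex. With one further color for the uncolored vertices, it uses at most
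$$\rho\ln(5K^2k)+2=(1+\epsilon+o(1))\frac{\ln k\,\ln\Delta}{J}$$
colors. Since $\epsilon$ is arbitrary, the upper bound follows.

**Lower bound.** Use the model (4) with $n=\lceil\Delta\ln^5\Delta\rceil$ and $b=\ln(k/4)$. Choose $\sigma$ so that
$$\sigma\sum_s|X_s|e^{-s}=\Delta/2 .$$
The sum is at most $n$. The levels $s\le1$ alone contribute at least $n/(4eb)\ge n/\ell$ to it. Hence $\ell^{-6}\le\sigma\le\theta$, as (4) requires.

A vertex of $X_t$ has expected degree between $\Delta e^{-t}/2-1$ and $\Delta e^{-t}/2$. Since $\Delta/k=n^{1-o(1)}$, a.a.s. every degree is within a factor $1+o(1)$ of its expectation, by the usual form of Chernoff's bound. So all degrees lie in $[\Delta/k,\Delta]$. Finally $b\sim\ln k$ and $\ell\sim\ln\Delta$, so (5) gives the required lower bound. ∎
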